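\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}
\title{Critical distances for the annihilation, repulsion and binding of large-core spiral rotors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two counter-rotating spiral rotors may annihilate, repel, or settle at a fixed separation. The distance for annihilation has so far been obtained by simulation or experiment, because the known laws of motion do not describe close encounters. We treat such encounters analytically in the large-core limit of an excitable medium, in terms of the wavelength $\lambda$ and the core diameter $d_s$. They reduce to a parameter-free free-boundary problem for the heat equation. For this problem we prove that, for any phase lag, a pair annihilates if and only if the distance between its tips falls to $(\lambda-\pi d_s)/(2a^{3/2})$, where $-a$ is the first zero of the Airy function. We also bracket the core separation at which annihilation ends, and prove that a zone of repulsion lies beyond it. At larger distances, matched asymptotics gives the drift of any number of rotors in closed form. This law implies a tightly bound traveling pair, and further reversals of the interaction at $0.751\lambda$, $1.250\lambda$, and so on.
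\end{abstract}

\maketitle

\section{Introduction}

Spiral waves organize the activity of many excitable media, from the Belousov-Zhabotinsky (BZ) reaction to the fibrillating heart. Away from boundaries, they are created and destroyed in counter-rotating pairs. The lifetime of a state with many rotors therefore depends on what happens when two cores come close.

Bound pairs were found numerically by Ermakova \textit{et al.} \cite{erma}. Aranson \textit{et al.} developed a theory for well-separated spirals in oscillatory media \cite{akw}. In a model of excitable media, Aranson, Kessler and Mitkov found a superexponential decay of the interaction \cite{akm}. Marcotte and Grigoriev obtained alternating zones of attraction and repulsion from numerically computed response functions \cite{mg}. Recently, De Coster \textit{et al.} expressed the drift of $N$ spirals as integrals along the lines where their waves collide \cite{dec}. These integrals contain response functions that must be computed for each medium, and they assume a slow drift. Annihilation lies outside such theories, and has been described by simulations and fitted particle models \cite{mg2,tyree}.

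Kalita and Dutta measured the critical distances in the Barkley model and in the BZ reaction \cite{kd}. For a distance $l$ between the core centers, they reported annihilation below $\frac12(\lambda-d_s)$, repulsion up to $\lambda-d_s$, and no interaction beyond. With four rotors, the two sides of the rectangle played unequal roles. Their thresholds are empirical, and they left the law for the velocity open.

Here we derive the critical distances and the velocity law near the rotor boundary of an excitable medium, where the cores are large \cite{hk}. Section II reduces a close encounter to a free-boundary problem. Section III proves the annihilation criterion and the existence of repulsion for that problem, with no assumption of weak interaction. Sections IV and V give the drift at larger distances. The reduction and the drift law are matched asymptotic expansions, and not theorems about the reaction-diffusion equations. No simulations or experiments are reported.

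\section{Kinematic model}

We take as our model three properties of the large-core limit established by Hakim and Karma \cite{hk}.
\begin{enumerate}
\item A front of curvature $\kappa$ moves with normal velocity $V=c-D\kappa$.
\item The tip is rigid and has the shape of the critical finger. At a lateral distance $\xi\gg D/c$, the front of this finger lies ahead of the tip by $(2D/c)\ln\xi+\text{const}$.
\item The speed $c_t$ of the tip depends only on the local state of the medium. In a recovered medium it is a constant slightly below $c$.
\end{enumerate}
Fronts that collide reconnect. We put $R=\lambda/2\pi$, and the large parameter is $\mathrm{Pe}=cR/D$.

Let $-a=-2.338$ be the first zero of $\Ai$, and define
\begin{equation}
\chi(\xi)=\frac{\Ai(\xi-a)}{\Ai'(-a)},\qquad P=\frac{\chi'}{\chi},\qquad
k_0=-P'=P^2+a-\xi=\sum_{n\ge1}\frac1{(\xi+\mu_n)^2}. \label{airy}
\end{equation}
Here $-\mu_n$ are the zeros of $\chi$, with $\mu_1=0$ and $\mu_2=1.750$, and the sum comes from the Hadamard product. For $\xi>0$, $k_0$ is positive and decreasing, and $P$ falls from $+\infty$ to $-\infty$. It vanishes at $\xi=g_+=1.319$.

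When two counter-rotating tips pass each other, both move nearly along one axis, say $y$. Write the front between them as $y=ct+h(x,t)$, with the tips at $x=s_\pm(t)$. For small slopes, $h_t=Dh_{xx}+ch_x^2/2$, so the Cole-Hopf variable $\psi=e^{ch/2D}$ solves the heat equation. By property 2, $\psi$ vanishes linearly at each tip, with a slope proportional to $\exp[c(y_{\rm tip}-ct)/2D]$. By property 3, $\dot y_{\rm tip}=c_t-\dot s^2/2c$ to leading order. Define $L$ by $c(c-c_t)L^2=2aD^2$, and use $L$ and $L^2/D$ as units of length and time. Then
\begin{equation}
\psi_t=\psi_{xx}\quad(s_-<x<s_+),\qquad \psi(s_\pm,t)=0,\qquad
\frac{d}{dt}\ln j_\pm=-a-\frac{\dot s_\pm^2}{4}, \label{fb}
\end{equation}
where $j_\pm=|\psi_x(s_\pm,t)|$. This problem has no parameters. It is invariant under $\psi\to e^{qx/2+q^2t/4}\psi(x+qt,t)$, a small rotation of the axes that we call passing to the frame $q$.

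An isolated rotor with its tip on the right is the solution
\begin{equation}
\psi=e^{-at-t^3/3+t\xi}\chi(\xi),\qquad \xi=s-x,\qquad s=g+t^2. \label{free}
\end{equation}
The parabola is an arc of the core circle. Matching its curvature, and using $c_t/c=d_s/2R$, gives
\begin{equation}
L=\left(\frac{2RD^2}{c^2}\right)^{1/3}=\frac{\lambda-\pi d_s}{2\pi a}. \label{L}
\end{equation}
This is the core-radius law of Ref.~\cite{hk}, with its constant $2^{1/3}a=2.946$.

The layer (\ref{free}) is linearly stable. Writing $\psi=je^{\dot s\xi/2}\phi(\xi,t)$ gives $\phi_t=\phi_{\xi\xi}+(a-\ddot s\xi/2)\phi$, with $\phi=0$ and $\phi_\xi=1$ at the tip. A perturbation of $\phi=\chi$, $\ddot s=2$ that is proportional to $e^{\Lambda t}$ must make the following integral vanish:
\begin{equation}
\int_0^\infty\xi\chi(\xi)\chi(\xi+\Lambda)\,d\xi
=\frac{2[\chi(\Lambda)-\Lambda\chi'(\Lambda)]}{\Lambda^3}
=\frac{2\chi(\Lambda)}{\Lambda}\sum_{n\ge2}\frac1{\mu_n(\mu_n+\Lambda)}. \label{stab}
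\end{equation}
The first equality follows by integration by parts. The sum has a nonzero imaginary part for nonreal $\Lambda$, and is positive for $\Lambda>-\mu_2$. All eigenvalues are therefore real and below $-\mu_2$. Between encounters, a rotor forgets everything but its position and phase.

By an \emph{encounter} we mean a solution of (\ref{fb}) that starts from two arcs of isolated rotors of opposite chirality, with arbitrary positions and phases. The tips approach each other, and the arcs meet in a cusp where $\psi_x$ jumps upward.

The slope $\psi_x$ solves a one-phase Stefan problem whose boundary values obey the differential equations in (\ref{fb}). The usual Volterra equations for $\dot s_\pm$ \cite{fried} thus give a unique local solution, which is smooth after the initial time and depends continuously on the data. It continues as long as $\dot s_\pm$ stay bounded and the tip distance $w=s_+-s_-$ stays away from zero.

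\section{Analytical results and Discussions}

We begin with a single pair of arbitrary phase lag. Problem (\ref{fb}) has the steady front $\psi=e^{-at}\cos(\sqrt a\,x)$, of width $w_c=\pi/\sqrt a$. This is the large-core form of the unstable wave segment, which is known to separate collapsing segments from those that curl into spirals \cite{seg}. Its width turns out to decide every encounter, although the colliding fronts are far from that shape.

\medskip\noindent\textbf{Result 1.} \emph{Every encounter has one of three outcomes.}
\begin{itemize}
\item \emph{Annihilation: $w$ decreases to zero in finite time.}
\item \emph{Rebound: $w$ has a single minimum, which exceeds $w_c$.}
\item \emph{Critical: $w$ decreases for all time and tends to $w_c$.}
\end{itemize}
\emph{The first two outcomes persist under small changes of the data. In the last two, $\dot s_+$ strictly increases and $\dot s_-$ strictly decreases.}
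\medskip

In physical units, a pair thus annihilates if and only if its tip distance reaches
\begin{equation}
W=Lw_c=\frac{\lambda-\pi d_s}{2a^{3/2}}\approx0.140\,(\lambda-\pi d_s). \label{W}
\end{equation}

\noindent\emph{Proof.} We use Sturm's method of counting sign changes. For real $q$, the function
\[
U_q=\psi_{xx}+q\psi_x+(a+q^2/4)\psi
\]
solves the heat equation. Differentiating the boundary conditions gives $\psi_{xx}=-\dot s\psi_x$ and $\psi_{xxx}=(\frac34\dot s^2-a)\psi_x$ at either tip. Hence, at either tip,
\begin{equation}
U_q=(q-\dot s)\psi_x,\qquad \partial_xU_q=\tfrac14(q-3\dot s)U_q. \label{robin}
\end{equation}
So $U_q$ has the sign of $\dot s_+-q$ at the right tip and of $q-\dot s_-$ at the left tip. It also obeys a homogeneous Robin condition, to which the maximum principle applies. After the initial time it has only finitely many zeros \cite{ang}.

(i) \emph{$U_q$ never shows the signs $+,-,+$ in this order.} On the initial right arc, with $\beta=(q-\dot s_+)/2$,
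\[
U_q/\psi=\beta^2-2\beta P+\xi=(P-\beta)^2+a-k_0 .
\]
For $\beta>0$ this increases with $\xi$. For $\beta\le0$ it is positive: use the first form where $P\ge0$, and the second where $P<0$, since there $k_0<k_0(g_+)=a-g_+$. The left arc is similar, and the cusp adds a positive delta function. Initially, then, $U_q$ can be negative only on intervals adjoining the tips. By the maximum principle, each point with $U_q\neq0$ is joined to the initial line by a path in its past on which the sign is constant. Paths of opposite sign cannot cross, which proves (i).

(ii) \emph{Suppose that at time $t_1$, $U_q$ vanishes at a tip and is negative at $x_1$. Then at all slightly earlier times it takes positive values between $x_1$ and that tip.} Otherwise it would remain nonpositive there until $t_1$. Hopf's lemma would give $\partial_xU_q\ne0$ at the tip, contrary to (\ref{robin}).

(iii) Suppose that $\dot w=0$ at some time, and take $q=\dot s_+=\dot s_-$. Then $U_q$ vanishes at both tips, so (i) and (ii) force $U_q\ge0$. In the frame $q$,
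\[
0<\int U_0\psi\,dx=\int(a\psi^2-\psi_x^2)\,dx\le\Big(a-\frac{\pi^2}{w^2}\Big)\int\psi^2dx ,
\]
and so $w>w_c$. Afterwards $U_q>0$ up to the tips, which means $\dot s_+>q>\dot s_-$. This is a rebound, and it persists under perturbation.

(iv) Suppose that $U_q\le0$ everywhere, for some $q$ at some time. Slightly later $U_q<0$ up to the tips, which is an open condition. Then $U_{q\pm\varepsilon}<0$ for a small $\varepsilon>0$, and this remains true. Hence $\dot s_+<q-\varepsilon$ and $\dot s_->q+\varepsilon$, and the solution ends in finite time.

It can end only with $w\to0$. Otherwise, in the frame $q$, some point $x_0$ stays away from both tips, with $\psi$ bounded below and its derivatives bounded there. For very negative $q'$, $U_{q'}$ is positive at $x_0$ throughout, and on $[x_0,s_+]$ at one time. It stays positive, so $\dot s_+>q'$. Likewise $\dot s_-$ is bounded, and the solution continues. This is annihilation.

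(v) Suppose that (iv) never occurs. At any time take $q=\dot s_+$, and a point $x_0$ with $U_q>0$. By (i) and (ii), $U_q\ge0$ on $[x_0,s_+]$. It is then positive at the tip immediately afterwards, so $\dot s_+$ strictly increases. Likewise $\dot s_-$ strictly decreases.

If there is no rebound, both velocities are bounded. On finite time intervals $\psi_{xx}$ is then bounded and $j_\pm$ are bounded below. Since $j_++j_-=-\int\psi_{xx}dx$, the width cannot vanish, and the solution is global. The two velocities have a common limit, because $w>0$, and we pass to that frame. There $\int\dot s_\pm^2dt<\infty$, so $j_\pm$ lie between two multiples of $e^{-at}$. The same holds for $\int\psi\,dx=\int_t^\infty(j_++j_-)\,dt'$. Comparison with fixed intervals shows that this integral decays at the rate $\pi^2/w(\infty)^2$. Hence $w(\infty)=w_c$. \hfill$\square$
\medskip

Next we ask how the outcome depends on the distance between the cores. Consider a mirror-symmetric pair, with $s_\pm=\pm s$, $j_\pm=j$ and $v=\dot s$. We start it at a large negative time $-T$ from (\ref{free}) on $x>0$. The core distance is
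\begin{equation}
l=d_s+2Lg=d_s+\frac{g}{\pi a}(\lambda-\pi d_s). \label{l}
\end{equation}
Every threshold in $g$ is therefore a universal linear combination of $\lambda$ and $d_s$. The quantities
\[
\hat g=s-v^2/4,\qquad \tau=t-v/2
\]
are constant for an isolated rotor. They give the instantaneous position of its center across and along the mirror line, and start at $g$ and $0$. After a rebound, let $G(g)$ and $\Delta(g)$ be their values when $v=2T$. The core distance after one rotation is (\ref{l}) with $G$ in place of $g$. The matching time $T$ is arbitrary, and the bounds below do not depend on it.

We need one more comparison. Define $\Xi(z)$ by $P(\Xi)=-z$, and put $K(z)=k_0(\Xi(z))=z^2+a-\Xi(z)$. Then $K>0$, $K'<0$, $\Xi'=1/K$ and $K'=K^2(K''-2)$.

\medskip\noindent\textbf{Lemma.} \emph{Once $\tau$ is positive it stays positive, and then $s<\Xi(t)$.}
\medskip

\noindent\emph{Proof.} Let $p=\psi_x/\psi$ and $k=-p_x$. Fix $\tau_0>0$ and put $E=k-K(p+t-\tau_0)$. The operator $\mathcal L=\partial_t-\partial_x^2-2p\partial_x$ satisfies $\mathcal Lp=0$ and $\mathcal Lk=-2k^2$. It follows that
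\[
(\partial_t-\partial_x^2)(\psi E)=\frac{K'(k+K)}{K^2}\,\psi E ,
\]
and the coefficient is bounded at the tip. Moreover $\psi E=\psi\,\Xi(p+t-\tau_0)-U_q$ with $q=2(t-\tau_0)$, where the first term is $O(\xi^2)$. At the tip, $\psi E$ therefore equals $2j(\tau-\tau_0)$ and obeys the Robin condition (\ref{robin}). At $x=0$, symmetry gives $-E_x+K'E=-K'K>0$, which is a positive source.

Initially $E<0$, because $k=K(p+t)$ on the arc and the cusp contributes negatively. So a region with $E>0$ must reach back to $x=0$, and a region with $E<0$ must reach back to the initial line. If $\tau(t_1)>\tau_0$, a positive path joins the tip to $x=0$ and blocks all negative paths. Thus $E\ge0$ at $t_1$, and at all later times. This gives $\tau\ge\tau_0$ from then on, and
\[
s=\int_{-\infty}^0\frac{dp}{k}\le\int_{-\infty}^0\frac{dp}{K(p+t-\tau_0)}=\Xi(t-\tau_0)<\Xi(t). \qquad\square
\]

Let $N_0(t)=\int_0^\infty e^{t\xi}\chi\,d\xi$. It is increasing and log-convex, and obeys $N_0'=(a+t^2)N_0-1$. Define $Y\approx1.04$ by $N_0(-Y)=1/a$, and put $g_-=w_c/2-Y^2\approx-0.06$.

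\medskip\noindent\textbf{Result 2.} \emph{(a) The pair annihilates if $g\le g_-$ and rebounds if $g>g_+$.}

\emph{(b) Let $g_*\in[g_-,g_+]$ be the smallest number above which all pairs rebound. The encounter at $g_*$ is critical. The functions $G$ and $\Delta$ are continuous for $g>g_*$, and $\Delta\to+\infty$ as $g\downarrow g_*$.}

\emph{(c) There is a $g_r\in(g_*,a]$ with $\Delta(g_r)=0$, and $G>g$ at every zero of $\Delta$. The cores therefore repel on an interval around $g_r$.}
\medskip

\noindent\emph{Proof.} (a) While $\tau\le0$ we have $v\ge2t$ and $s\ge g+t^2$. If $\tau$ first turns positive at $t_2$, the Lemma gives
\begin{equation}
g+t_2^2\le\Xi(t_2)=t_2^2+a-K(t_2). \label{t2}
\end{equation}
Since $\Xi$ increases and $\Xi(0)=g_+$, for $g>g_+$ this requires $t_2>0$. So $v$ becomes positive, and the pair rebounds. For $g\ge a$, (\ref{t2}) is impossible and $\tau\le0$ throughout.

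Now suppose that the pair does not annihilate, so that $2s>w_c$ and $v$ increases. The ratio $N=j^{-1}\int_0^s\psi\,dx$ obeys $\dot N=(a+v^2/4)N-1$. At a rebound $U_0\ge0$, and integrating over $x$ gives $N>1/a$. While $v<0$,
\begin{equation}
(a+v^2/4)N\ge1. \label{N}
\end{equation}
Indeed, if (\ref{N}) failed, $N$ would fall at a rate bounded away from zero. It would then reach zero, or be below $1/a$ at the rebound.

Let $t_1$ be the last time up to which both $\tau\le0$ and $N\le1/a$. Until then $2t\le v<0$, and comparing the two differential equations gives $N\le N_0(t)$. Write $N=N_0(-z)$, so that $z\ge-t\ge|v|/2$ and $z\ge Y$. Put $\bar\xi=N_0'(-z)/N_0(-z)=a+z^2-1/N$, which is at most $z^2$. Then $\dot z=-1+(z^2-v^2/4)/\bar\xi$, and
\[
\frac{d}{dt}(s-z^2)=(2z-|v|)\left[1-\frac{z(2z+|v|)}{2\bar\xi}\right]\le0 .
\]
Hence $s(t_1)\le g+z^2$. If $N(t_1)=1/a$, then $z=Y$ and $w_c/2<g+Y^2$.

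Otherwise $v(t_1)=2t_1$, and $v\le2t$ afterwards by the Lemma. Then $s(0)\le g+z^2-t_1^2$. By (\ref{N}) and log-convexity,
\[
z^2-t_1^2\le\bar\xi\le N_0'(-Y)/N_0(-Y)=Y^2 .
\]
In both cases $g>g_-$.

(b) Annihilation and rebound are open conditions, so the encounter at $g_*$ is critical. After a rebound, $v$ reaches $2T$. If it did not, it would tend to a positive limit, and in that frame the domain would lie in a fixed half-line. Then $\int\psi\,dx=\int_t^\infty(j_++j_-)\,dt'=O(e^{-at})$. But at late times the domain would contain an arbitrarily long interval moving arbitrarily slowly, on which $\psi$ decays more slowly than this.

Since $v$ strictly increases, the time at which $v=2T$ is continuous in $g$. It diverges as $g\downarrow g_*$, because $v<0$ forever in the critical encounter. Finally, $\Delta$ is this time minus $T$.

(c) We showed in (a) that $\Delta(a)\le0$, so (b) gives a zero $g_r$. At any zero of $\Delta$, the Lemma gives $\tau\le0$ throughout. As $d\hat g=v\,d\tau$, integration by parts yields
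\[
G-g=-\int\tau\,dv\ge0 .
\]
Equality would mean $\tau\equiv0$. Then $\psi$ would have the same boundary and Cauchy data as (\ref{free}), and would equal it by Holmgren's theorem. This contradicts $\psi_x(0,t)=0$. \hfill$\square$
\medskip

Part (b) shows that (\ref{W}) is sharp, since rebounds come arbitrarily close to $W$. In physical units, the annihilation threshold for the core distance satisfies
\begin{equation}
-0.008\le\frac{l_*-d_s}{\lambda-\pi d_s}\le0.180. \label{bracket}
\end{equation}

\section{Asymptotic Methods}

At larger separations, a rotor feels its neighbors through the cusps that run along the boundary of its territory \cite{akw,akm,dec}. We evaluate this effect with the adjoint method, which Elkin and Biktashev applied to the kinematics of large-core spirals \cite{elk}. In this section $c=D=1$, so that $R=\mathrm{Pe}$ and $L^3=2R$.

Write the front of an isolated counterclockwise rotor as $Z+re^{i(\Phi+\nu-\alpha)}$ in the complex plane. Here $Z$ is the center, $\Phi$ is the polar angle of the tip, and $\Phi-\alpha$ is the direction of the tangent. The quantities $r$, $\nu$ and $\alpha$ depend on the arclength $\sigma$ from the tip. Then $\kappa=\alpha'$ and $V=r\cos\nu/R$, and normal trajectories slide outward along the front at speed $u=r\sin\nu/R$. Geometry gives
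\[
dr=\cos\nu\,d\sigma,\qquad d(\alpha-\nu)=\tan\nu\,\frac{dr}{r},\qquad u'=\kappa V,\qquad V'=\frac1R-\kappa u .
\]
Put $r=R\sqrt{1+\gamma^2}$. For $R\gamma^3\gg1$, the relation $V=1-\kappa$ gives $\alpha\simeq u\simeq\gamma$, $\sigma\simeq R\gamma^2/2$ and $\kappa\simeq1/R\gamma$. To the next order, $\tan\nu=\gamma+(1+\gamma^2)/R\gamma^2$.

We shall need the weight $m=\exp(-\int u\,d\sigma)$. In the tip layer $m=\chi^2(\xi)$, with $\xi-a=(r-R)/L$. Outside it,
\[
\int u\,d\sigma=R\int\gamma\tan\nu\,d\gamma=\frac{R\gamma^3}3+\ln\gamma+\frac{\gamma^2}2+\text{const}.
\]
Matching to $\Ai^2(z)\simeq e^{-4z^{3/2}/3}/(4\pi\sqrt z)$ fixes the constant:
\begin{equation}
m=\frac{\exp(-R\gamma^3/3-\gamma^2/2)}{2\pi\Ai'(-a)^2L\gamma}. \label{m}
\end{equation}

For a perturbed rotor, choose $Z$ and $\Phi$ so that this reference front has the true tip position and heading. The tip speed is constant, so any change of $Z$ and $\Phi$ is a rotation about the tip. With $\Omega=\dot\Phi-1/R$, this means $\dot Z\simeq-iR\Omega e^{i\Phi}$. The normal displacement $\eta$ from the reference front obeys
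\begin{equation}
\eta_t+u\eta_\sigma=\eta_{\sigma\sigma}+\kappa^2\eta-\Omega b, \label{eta}
\end{equation}
where $b$ is the tangential component of the vector from the tip. In the layer, $b=L\xi$.

The geometric relations show that $f=V$ and $f=e^{i(\Phi+\alpha)}$ both solve $-f_t+uf_\sigma=f_{\sigma\sigma}+\kappa^2f$. Therefore, for any station $\sigma_1(t)$,
\begin{equation}
\frac{d}{dt}\int_0^{\sigma_1}m\eta f\,d\sigma
=\big[m(f\eta_\sigma-\eta f_\sigma+\dot\sigma_1\eta f)\big]_{\sigma_1}
-\Omega\int_0^{\sigma_1}mbf\,d\sigma. \label{green}
\end{equation}
There is no term from the tip, where $m$ vanishes quadratically and $\eta=0$. The last integral is dominated by the layer, where $V\simeq1$ and $\alpha=O(1/L)$. By (\ref{stab}) at $\Lambda=0$, it equals $2aL^2/3$ times $1$ or $e^{i\Phi}$. Once transients have decayed, $\eta$ is periodic to leading order, and the left side integrates to zero over a period. The changes of phase and position per rotation are thus fixed by the flux through $\sigma_1$.

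This flux comes from the cusp, which is locally the known V-shaped front \cite{braz}. Let $2\nu_c$ be the angle between the normals of its arms. The angle $\vartheta$ between the local normal and the axis obeys $d\vartheta/d\sigma=\cos\vartheta/\cos\nu_c-1$. Integrating, the distance from the axis is
\[
\cos\nu_c\left[\vartheta+\cot\nu_c\,\ln\frac{\sin\frac12(\nu_c+\vartheta)}{\sin\frac12(\nu_c-\vartheta)}\right].
\]
Let $\sigma_c(t)$ be the point where the unperturbed arms cross. Far along an arm the distance above equals $(\sigma_c-\sigma)\cos\nu_c$, and so
\begin{equation}
\eta_\sigma=\nu_c-\vartheta=2\sin\nu_c\,\exp[(\nu_c+\sigma-\sigma_c)\tan\nu_c]. \label{tail}
\end{equation}

The weight (\ref{m}) selects the time $t_*$ at which $\sigma_c$ has a minimum $\sigma_*$. The cusp is then at a locally nearest point of the collision line. Let this point be $Z+Xe$, with $|e|=1$, and let $\gamma$ now take its value at $r=X$. Let $\mathcal K$ be the curvature of the line there, positive if it bends away from $Z$. The line bisects the cusp and is perpendicular to the radius, so $\nu_c=\nu=\arctan\gamma$. The cusp moves along it at speed $1/\cos\nu$, which gives $\ddot\sigma_c=(1+\gamma^2)(1+\mathcal KX)/R$.

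Take $\sigma_1=\min(\sigma_c,\sigma_*+2\varrho)-\varrho$, with $\varrho=(\ln R)^2$. When $\sigma_c>\sigma_*+2\varrho$, the flux is negligible, because $m(\sigma_1)$ is smaller than $m(\sigma_*)$ by $e^{-\gamma\varrho}$. In the remaining time window $\tan\nu_c\simeq u$, so the dependence on $\varrho$ cancels between (\ref{tail}) and $m$. The flux is then $2\sin\nu\,e^{\nu\tan\nu}m(\sigma_c)f$, and Laplace's method gives its time integral as
\begin{equation}
2\sin\nu\,e^{\nu\tan\nu}\,m(\sigma_*)\sqrt{\frac{2\pi}{\gamma\ddot\sigma_c}}\;f(\sigma_*,t_*). \label{flux}
\end{equation}
For the second choice of $f$, note that $\Phi+\nu-\alpha=\arg e$ at this point. Hence $\Phi+\alpha=\arg e+2\gamma-\arctan\gamma$.

\section{Asymptotic Results}

We divide (\ref{flux}) by $2aL^2/3$, and obtain clockwise rotors by reflection.

\medskip\noindent\textbf{Result 3.} \emph{Consider a rotor of topological charge $n=\pm1$. Each locally nearest point of its collision lines advances its phase by $\Gamma$ per rotation and shifts its center by $\delta Z$, where}
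\begin{align}
\Gamma&=\frac{C\exp\left(-\mathrm{Pe}\,\gamma^3/3-\gamma^2/2+\gamma\arctan\gamma\right)}
{(1+\gamma^2)\sqrt{\mathrm{Pe}\,\gamma\,(1+\mathcal KX)}},\qquad \gamma=\sqrt{X^2/R^2-1}, \label{Gamma}\\
\delta Z&=R\Gamma\,(\sin\Theta-in\cos\Theta)\,e,\qquad \Theta=2\gamma-\arctan\gamma, \label{dZ}
\end{align}
\emph{and $C=3/[2\sqrt{2\pi}\,a\Ai'(-a)^2]\approx0.52$. This is the leading order for $\mathrm{Pe}\to\infty$ at fixed $\gamma>0$.}
\medskip

Equation (\ref{eta}) is linear, so the contributions of different points add. The collision lines follow from the unperturbed spirals. Equations (\ref{Gamma}) and (\ref{dZ}) are therefore closed equations of motion for any number of rotors.

For a symmetric pair, $X=l/2$ and $\mathcal K=0$, and $l$ changes by $-2R\Gamma\sin\Theta$ per rotation. The interaction reverses where $\Theta$ is a multiple of $\pi$. The first roots are $\gamma=2.137$ and $3.798$, that is, $l=0.751\lambda$ and $1.250\lambda$. Later ones approach the odd multiples of $\lambda/4$.

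For small $\gamma$ the law joins the close-encounter problem. With $\zeta=g-a\gg1$ and $\gamma=2\sqrt\zeta/L$, it becomes
\begin{equation}
\Delta\simeq-\tfrac12C\,\zeta^{-1/4}e^{-4\zeta^{3/2}/3},\qquad G-g\simeq2\sqrt\zeta\,\Delta<0. \label{overlap}
\end{equation}
The prefactor can be checked directly in (\ref{fb}), where near $x=0$ the solution is the sum of (\ref{free}) and its mirror image. The flux through $x=0$ is then $-2\chi^2(s)[t+P(s)]$. Its time integral, divided by $2a/3$, reproduces $-\Delta$.

By Result 2, $G-g$ is continuous and positive at $g_r$. By (\ref{overlap}), it is negative for $1\ll g\ll T^2$. It therefore vanishes at some $g_b>g_r$, which is a tightly bound pair. By Result 2(c), $\Delta(g_b)\neq0$, so this pair travels along its mirror line. Table \ref{tab} collects the zones.

\begin{table}[h]
\caption{Interaction of a symmetric pair at large $\mathrm{Pe}$. The variable $g$ is related to $l$ by (\ref{l}).}\label{tab}
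\begin{ruledtabular}
\begin{tabular}{lll}
Separation & Behavior & Basis\\ \hline
$g\le g_-$ & annihilation & proved for (\ref{fb})\\
$g=g_*\in[g_-,g_+]$ & critical encounter & proved for (\ref{fb})\\
near $g_r\in(g_*,a]$ & repulsion & proved for (\ref{fb})\\
$g=g_b>g_r$ & traveling bound pair & Result 2 and (\ref{overlap})\\
$g\gg1$ and $l<0.751\lambda$ & attraction & Result 3\\
$0.751\lambda<l<1.250\lambda$ & repulsion & Result 3\\
$1.250\lambda<l<1.750\lambda$ & attraction & Result 3\\
\end{tabular}
\end{ruledtabular}
\end{table}

Finally, take four mirror-symmetric rotors at the corners of an $l\times d$ rectangle. Let the waves run through the gaps of width $l$ toward the center of the rectangle. Each rotor has two nearest collision points, and (\ref{dZ}) gives
\begin{equation}
\delta l=-2R(\Gamma_l\sin\Theta_l+\Gamma_d\cos\Theta_d),\qquad
\delta d=-2R(\Gamma_d\sin\Theta_d-\Gamma_l\cos\Theta_l).
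\end{equation}
The subscripts refer to $X=l/2$ and $X=d/2$. Even in a square, $\delta l-\delta d=-4R\Gamma\cos\Theta$, which is negative for $l<0.50\lambda$. The direction in which the wave crosses a gap is thus enough to make the two sides inequivalent. This is a possible origin of the preferred pairing seen in Ref.~\cite{kd}.

\section{Discussions and Conclusion}

We have obtained the critical distances of large-core rotors without fitted constants or numerical response functions. The main result is the sharp annihilation criterion (\ref{W}), which holds for any phase lag and lies outside the range of slow-drift theories. The superexponential decay and the alternation of zones have precedents \cite{akm,akw,mg}. What Result 3 adds is the explicit amplitude, the direction of drift, and the positions of the reversals.

The theory gives the order of events reported by Kalita and Dutta: annihilation, then repulsion, then a separation that no longer changes. It also gives thresholds that are linear in $\lambda$ and $d_s$. The switch from annihilation to rebound is abrupt because it passes through the critical encounter. Two nearly identical pairs close to $g_*$ can therefore have opposite fates.

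Their particular coefficients, however, are not universal. For large cores $d_s\to\lambda/\pi$, and their rule would place the two thresholds at $0.341\lambda$ and $0.682\lambda$. We find instead that $l_*$ and the tight bound state both tend to $0.318\lambda$. The interaction also never ends, although the factor $\exp(-\mathrm{Pe}\,\gamma^3/3)$ makes it look as if it did. They asked whether the velocity has a Yukawa form, and in this limit it does not.

The theory requires $\pi d_s/\lambda$ to be near 1. This ratio is 0.31 in their simulations and 0.59 in their experiments, so we do not claim to reproduce their numbers. Results 1 and 2 rest only on the three properties in Sec.~II. The outer zones also need thin fronts and an immobile inhibitor, since a diffusing inhibitor offers another exponentially weak channel that may dominate there.

We have bracketed $g_*$, but have not found its value or shown that it is the only threshold in the bracket. The value of $g_b$ and the stability of that pair are also open. Since (\ref{fb}) is one-dimensional and has no parameters, a numerical study of it would fix both constants for every medium in this class.

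\begin{thebibliography}{99}
\bibitem{erma} E. A. Ermakova, A. M. Pertsov, and E. E. Shnol, Physica D \textbf{40}, 185 (1989).
\bibitem{akw} I. S. Aranson, L. Kramer, and A. Weber, Phys. Rev. E \textbf{47}, 3231 (1993).
\bibitem{akm} I. Aranson, D. Kessler, and I. Mitkov, Phys. Rev. E \textbf{50}, R2395 (1994); Physica D \textbf{85}, 142 (1995).
\bibitem{mg} C. D. Marcotte and R. O. Grigoriev, arXiv:1605.00115.
\bibitem{dec} T. De Coster \textit{et al.}, arXiv:2603.05745.
\bibitem{mg2} C. D. Marcotte and R. O. Grigoriev, arXiv:1703.10680.
\bibitem{tyree} T. J. Tyree, P. Murphy, and W.-J. Rappel, arXiv:2402.10308.
\bibitem{kd} H. Kalita and S. Dutta, arXiv:2111.13434.
\bibitem{hk} V. Hakim and A. Karma, Phys. Rev. E \textbf{60}, 5073 (1999); arXiv:cond-mat/9903262, Eqs.~(5), (11), (13) and (20).
\bibitem{fried} A. Friedman, \textit{Partial Differential Equations of Parabolic Type} (Prentice-Hall, 1964), Chap.~8.
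\bibitem{seg} E. Mihaliuk, T. Sakurai, F. Chirila, and K. Showalter, Faraday Discuss. \textbf{120}, 383 (2002); V. S. Zykov and K. Showalter, Phys. Rev. Lett. \textbf{94}, 068302 (2005).
\bibitem{ang} S. Angenent, J. Reine Angew. Math. \textbf{390}, 79 (1988).
\bibitem{elk} Yu. E. Elkin and V. N. Biktashev, J. Biol. Phys. \textbf{25}, 129 (1999).
\bibitem{braz} P. K. Brazhnik and V. A. Davydov, Phys. Lett. A \textbf{199}, 40 (1995).
\end{thebibliography}

\end{document}
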